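# The Bump–Nakasuji product formula: a counterexample, the exact hypothesis, and two short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Bump and Nakasuji asserts that the entry $m(u,v)$ of Casselman's transition matrix is a product of Gindikin–Karpelevich factors whenever $v$ has a good word for $u$. This is false as stated, already in types $G_2$ and $D_4$. We show that, for a good word, the formula holds exactly when the word contains only one reduced subword for $u$. The proof uses only the rank-one intertwining integral and two textbook properties of the Bruhat order. We also give a short proof, without motivic Chern classes, of the stronger theorem of Aluffi, Mihalcea, Schürmann and Su that the formula holds at smooth points of Schubert varieties. Finally, we prove the original statement for every root system for which it is true.

## 1. Introduction

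### The statement

Let $G$ be a split semisimple group over a nonarchimedean local field $F$ whose residue field has $q$ elements, and put $t=q^{-1}$. Let $B=TU$ be the standard Borel subgroup, $J$ the Iwahori subgroup, $W$ the Weyl group, and $\Phi$ the root system of the dual group $\hat G$. For $z$ in the dual torus $\hat T$, let $V(z)$ be the unramified principal series. The intertwining operator $M_v(z):V(z)\to V(vz)$ is the meromorphic continuation of
$$(M_vf)(g)=\int_{U\cap vU^-v^{-1}}f(v^{-1}ng)\,dn .$$

We identify $f\in V(z)^J$ with the function $f[x]=f(x^{-1})$ on $W$. Let $\psi_u$ be the indicator function of $\{x:x\ge u\}$, and set
$$m(u,v)=(M_v\psi_u)[1].$$
This is the convention used in the proofs of [BN]; see also [NN]. Our counterexamples have $u=u^{-1}$, so the inverse in the definition of $f[x]$ does not affect them.

For $\gamma\in\Phi$ let $r_\gamma$ be the corresponding reflection. Put
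$$g_\gamma=\frac{1-tz^\gamma}{1-z^\gamma},\qquad S(u,v)=\{\gamma>0: u\le vr_\gamma<v\}.$$
For $u\le v$, the *product formula* is the identity of rational functions
$$m(u,v)=\prod_{\gamma\in S(u,v)}g_\gamma. \tag{1}$$

Fix a reduced word $v=s_1\cdots s_n$, and write $[j]=\{1,\dots,j\}$. For $E\subseteq[n]$, let $s_E$ be the ordered product of the $s_j$ with $j\in E$. Call $E$ a *reduced subword for $w$* if $s_E=w$ and $|E|=\ell(w)$. Put
$$K=\{j: s_{[n]\setminus\{j\}}\not\ge u\}.$$
The word is *good* for $u$ if $s_K=u$. The main theorem of [BN] (Theorem 2 in the arXiv numbering, which we follow) is the following assertion, made for all root systems.

> **(BN)** If $v$ has a good word for $u$, then (1) holds.

### Previous results

Lee, Lenart and Liu [LLL] noticed a gap in the proof of (BN), which they did not know how to fix. They proved (1) under a shellability hypothesis on the word, their Condition (B). Their proof follows the Hecke algebra computation of [BN]. It relies on an appendix by Muthiah and Puskás to identify the resulting roots with $S(u,v)$. Recursions and summation formulas for general $m(u,v)$ are given in [NN] and [BN2].

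The strongest known result is due to Aluffi, Mihalcea, Schürmann and Su [AMSS, Theorem 1.3]. Confirming Naruse's refinement of a conjecture of Bump and Nakasuji, they proved that (1) holds if and only if the opposite Schubert variety of $u$ is smooth at $v$. Their proof uses equivariant motivic Chern classes, $K$-theoretic stable envelopes, and a Hecke module isomorphism between equivariant $K$-theory and $V(z)^J$.

### Results

We do not prove (BN) in its stated generality, because it is false. The following is its sharp form.

**Theorem 1.** *Let $\Phi$ be arbitrary, let $u\le v$, and fix a reduced word for $v$. The following are equivalent.*

*(a) The word contains exactly one reduced subword for $u$.*

*(b) The word is good for $u$, and (1) holds.*

**Theorem 2.** *Assertion (BN) is true for $\Phi$ if and only if every irreducible component of $\Phi$ is of type $A$ or $B_2$.*

In the flag variety $X=\hat G/\hat B$, put $e_x=x^{-1}\hat B$ and $Y_u=\overline{\hat B^-e_u}$. The inverses do not affect smoothness, as one sees by applying the transpose anti-automorphism of $\hat G$.

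**Theorem 3** ([AMSS]). *If $u\le v$ and $Y_u$ is smooth at $e_v$, then (1) holds.*

To our knowledge, the counterexamples, the implication (b)⇒(a), and Theorem 2 are new. For the other two statements, what is new is the simpler proof.

* The implication (a)⇒(b) recovers the corrected theorem of [LLL], including the identification of $S(u,v)$. It follows from one short lemma, with no Hecke algebra congruences, telescoping sum, shellability or Deodhar inequality.
* Theorem 3 follows by comparing the two sides of (1) along their poles and counting degrees. No characteristic classes or $K$-theory are needed.

No result of [BN], [LLL] or [AMSS] is used in the proofs.

### Standard facts

We use the following properties of the Bruhat order [BB, §§1.4 and 2.2].

* **Subwords.** If $s_E\ge w$, then $E$ contains a reduced subword for $w$. Also $s_E\le v$ for every $E$.
* **Lifting.** If $s$ is simple, $w\le x$ and $w<ws$, then $w\le\min(x,xs)$ and $ws\le\max(x,xs)$.

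Let $\alpha_j$ be the simple root of $s_j$, and put $\gamma_j=s_n\cdots s_{j+1}\alpha_j$. A word is reduced exactly when all its $\gamma_j$ are positive. In that case they enumerate, without repetition, the set
$$I(v)=\{\gamma>0:v\gamma<0\}=\{\gamma>0:vr_\gamma<v\}.$$
Since $vr_{\gamma_j}=s_{[n]\setminus\{j\}}$, we have $S(u,v)=\{\gamma_j:j\notin K\}$.

## 2. The matrix entry as a sum over walks

Let $s$ be the simple reflection with root $\alpha$. Put $\kappa(x,s)=1$ if $xs>x$, and $\kappa(x,s)=t$ if $xs<x$. Casselman's rank-one formula [C, Theorem 3.4] reads
$$(M_sf)[x]=\kappa\, f[xs]+(g_\alpha-\kappa)\,f[x],\qquad \kappa=\kappa(x,s). \tag{2}$$

We recall the computation, to fix conventions. Let $n_\pm(a)$ be the root subgroups of the $\mathrm{SL}_2$ attached to $s$. The left side of (2) is $\int_F f(s^{-1}n_+(a)x^{-1})\,da$. The set of $a$ with $xn_+(a)x^{-1}\in J$ has measure $\kappa$, and there the integrand is $f[xs]$. For all other $a$ we have $xn_-(a^{-1})x^{-1}\in J$. The identity
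$$\begin{pmatrix}0&-1\\1&a\end{pmatrix}=\begin{pmatrix}a^{-1}&-1\\0&a\end{pmatrix}\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}$$
then shows that the integrand is $(tz^\alpha)^kf[x]$ when $|a|=q^k$. So the coefficient of $f[x]$ is $(1-\kappa)+(1-t)\sum_{k\ge1}z^{k\alpha}=g_\alpha-\kappa$.

Intertwining operators compose along reduced words. Thus $M_v=M_{s_1}\cdots M_{s_n}$, where the $j$th factor is taken at $s_{j+1}\cdots s_nz$ and therefore involves $g_{\gamma_j}$.

Regard $E\subseteq[n]$ as a walk $x_j=s_{E\cap[j]}$ in $W$, starting at $x_0=1$. With $\kappa_j=\kappa(x_{j-1},s_j)$, step $j$ is either

* a *move* ($j\in E$), of weight $\kappa_j$, or
* a *stay* ($j\notin E$), of weight $g_{\gamma_j}-\kappa_j$.

Let $\operatorname{wt}(E)$ be the product of the $n$ weights. Applying (2) $n$ times gives
$$m(u,v)=\sum_{E:\ s_E\ge u}\operatorname{wt}(E). \tag{3}$$
This is the usual recursion (compare [NN, BN2]) written out in full. In particular, $m(u,v)=0$ unless $u\le v$.

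Two features of the weights matter: **an upward move has weight $1$, and the two options at step $j$ have total weight $g_{\gamma_j}$.**

## 3. Proof of Theorem 1

**Lemma.** *Suppose that $A$ is the only reduced subword for $u$. Then $s_E\ge u$ if and only if $E\supseteq A$. In that case the walk $E$ moves upward at every step $j\in A$.*

*Proof.* If $s_E\ge u$, then $E$ contains a reduced subword for $u$, so $E\supseteq A$.

Conversely, let $E\supseteq A$, and put $u_j=s_{A\cap[j]}$. The set $A\cap[j]$ is the only reduced subword for $u_j$ inside $[j]$, since adjoining $A\setminus[j]$ to any such subword gives one for $u$. We prove $x_j\ge u_j$ by induction, starting from $x_0=u_0=1$.

Suppose $j\notin A$, so that $u_j=u_{j-1}$. Then $u_js_j>u_j$. Otherwise a reduced subword for $u_js_j$ inside $[j-1]$, followed by $j$, would be a second one for $u_j$. By lifting, both $x_{j-1}$ and $x_{j-1}s_j$ are $\ge u_j$.

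Suppose $j\in A$, so that $x_j=x_{j-1}s_j$. By lifting, $\max(x_{j-1},x_j)\ge u_j$. But $x_{j-1}\not\ge u_j$, since $[j-1]$ contains no reduced subword for $u_j$. Hence $x_j>x_{j-1}$ and $x_j\ge u_j$. ∎

The two cases are the combinatorial counterparts of Propositions 14 and 15 of [BN].

**(a)⇒(b).** Taking $E=[n]\setminus\{j\}$ in the Lemma gives $K=A$, so the word is good. The walks in (3) are forced to move at the steps in $A$, with weight $1$, and are unrestricted at all other steps. Summing over step $n$, then step $n-1$, and so on, gives
$$m(u,v)=\prod_{j\notin A}g_{\gamma_j}=\prod_{\gamma\in S(u,v)}g_\gamma .$$

**(b)⇒(a).** Let $R\neq\varnothing$ be the set of reduced subwords for $u$. Let $h$ be a real linear form that is positive on the positive roots. Take $z^\gamma=e^{-\epsilon h(\gamma)}$, put $\eta=\epsilon/(1-t)$, and let $\epsilon\to0^+$.

Both $g_{\gamma_j}$ and the weight of a stay at step $j$ are asymptotic to $1/(\eta\,h(\gamma_j))$, while moves have constant weight. So the dominant walks in (3) are those with the fewest moves. These are the elements of $R$, and all their moves are upward. Therefore
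$$m(u,v)\sim\eta^{\ell(u)-n}\sum_{A\in R}\prod_{j\notin A}h(\gamma_j)^{-1},$$
and hence
$$\frac{m(u,v)}{\prod_{\gamma\in S(u,v)}g_\gamma}\ \sim\ \eta^{\ell(u)-|K|}\;\frac{\sum_{A\in R}\prod_{j\in A}h(\gamma_j)}{\prod_{j\in K}h(\gamma_j)} . \tag{4}$$
If (1) holds, then $|K|=\ell(u)$ and the last fraction equals $1$. If the word is also good, then $K\in R$. All terms of the numerator are positive, so $R=\{K\}$. ∎

**Remark.** Condition (B) of [LLL] says that the increasing and decreasing maximal chains of $[u,v]$ end in the same reduced subword. This is equivalent to (a).

Indeed, the subword $A$ reached by the increasing chain satisfies $u_{j-1}s_j>u_{j-1}$ for all $j$. This property determines $A$, reading from right to left. In any other reduced subword for $u$, the exchange property lets us replace some position by a later one. So $A$ is the unique element of $R$ with the largest sum of positions. Symmetrically, the decreasing chain gives the unique element with the smallest sum. The two coincide exactly when $|R|=1$.

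## 4. Counterexamples to (BN)

The smallest example can be checked at a glance. In type $G_2$, with simple reflections $s,c$, take
$$u=s,\qquad v=s\,c\,s\,c\,s .$$
Deleting one letter gives, in order, $cscs,\ cs,\ 1,\ sc,\ scsc$. Only the third is not $\ge s$. So $K=\{3\}$ and the word is good. It has three reduced subwords for $u$, so (1) fails by Theorem 1.

The same construction works whenever the Dynkin diagram has a subdiagram of type $G_2$, $B_3$, $C_3$ or $D_4$. In that subdiagram choose a node $\alpha$ adjacent to all the other nodes $\beta_i$. Let $s=r_\alpha$, and let $c$ be the product of the commuting reflections $r_{\beta_i}$. Take $u=s$ and $v=scscs$, with each $c$ written out as a word.

*The word is reduced.* Put $\beta=c\alpha-\alpha$, a combination of the $\beta_i$, and put $k_i=-\langle\beta_i,\alpha^\vee\rangle>0$. In each of the four subdiagrams the bonds at $\alpha$ have total multiplicity $3$, so $s\beta=\beta+3\alpha$. Also $c\beta_i=-\beta_i$. From right to left, the roots $\gamma_j$ of the five blocks are therefore
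$$\alpha;\qquad k_i\alpha+\beta_i;\qquad \theta:=2\alpha+\beta;\qquad k_i(\alpha+\beta)-\beta_i;\qquad \alpha+\beta .$$
Each has a positive coefficient of $\alpha$, so each is positive.

*The word is good.* We have $v=(sc)s(sc)^{-1}=r_\theta$. Let $\omega$ be the fundamental weight belonging to $\alpha$. Its stabilizer is generated by the simple reflections other than $s$, so $x\not\ge s$ if and only if $x\omega=\omega$. Hence $vr_\gamma\not\ge s$ if and only if $r_\gamma\omega=r_\theta\omega$. Since $\omega-r_\theta\omega$ is a nonzero multiple of $\theta$, the only positive root with this property is $\gamma=\theta$. Thus $K$ consists of the middle position, and $s_K=u$.

*The formula fails.* By (4), for every $q$, the ratio of the two sides of (1) tends to
$$\frac{h(\alpha)+h(2\alpha+\beta)+h(\alpha+\beta)}{h(2\alpha+\beta)}=2 .$$

Every connected Dynkin diagram not of type $A$ or $B_2$ contains one of the four subdiagrams. This proves the "only if" part of Theorem 2.

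The example also locates the error in [BN]. Their Proposition 14, which requires an ascent, is applied at every omitted letter. Here the last letter $s$ is omitted, but $us<u$.

In type $D_4$ we have $|S(u,v)|=8=\ell(v)-\ell(u)$. So Conjecture 1 of [BN], which assumes only this equality and a simply-laced root system, is false as well. The version with the hypothesis $P_{w_0v,w_0u}=1$, proved in [AMSS], is not affected.

## 5. Proof of Theorem 3

The method combines congruences along torus-stable curves, as in [GKM], with a degree bound, as in the uniqueness arguments for stable envelopes (see [FRW]). We apply it directly to the two sides of (1).

Only the characters $z^\gamma$ occur in (2), so we may assume that $\hat G$ is adjoint. The simple roots then give coordinates $z_1,z_2,\dots$ on $\hat T$. Every root is primitive in the root lattice. Hence $T_\gamma=\{z:z^\gamma=1\}$ is a connected subtorus, and the $1-z^\gamma$ for $\gamma>0$ are pairwise coprime irreducible polynomials in the $z_i$.

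We work on the $W$-stable open set
$$\Omega=\{z: z^\beta\ne q\text{ for all }\beta\in\Phi\}.$$
It contains $1$, so it meets each $T_\gamma$ in a dense subset. The function $y_\gamma=1/g_\gamma$ is regular on $\Omega$ and vanishes on $T_\gamma\cap\Omega$.

Fix $u$, write $Y=Y_u$, and put
$$N(v)=I(v)\setminus S(u,v),\qquad p_v=m(u,v)\prod_{\gamma\in I(v)}y_\gamma,\qquad \pi_v=\prod_{\gamma\in N(v)}y_\gamma .$$
For $v\ge u$, formula (1) says that $p_v=\pi_v$.

**Step 1.** *For all $v\in W$ and $\gamma\in\Phi$, the function $p_v$ is regular on $\Omega$, and $p_v=p_{vr_\gamma}$ on $T_\gamma\cap\Omega$.*

Let $L_v(z)=\big(\prod_{\gamma\in I(v)}y_\gamma\big)M_v(z)$ be the normalized intertwiner, acting on functions on $W$. Then $p_v=(L_v\psi_u)[1]$. By (2),
$$L_s(z)=1+y_\alpha D_s,\qquad (D_sf)[x]=\kappa(x,s)\,(f[xs]-f[x]).$$
Since $D_s^2=-(1+t)D_s$ and $g_\alpha+g_{-\alpha}=1+t$, we get $L_s(sz)L_s(z)=1$. So the relation $L_{sw}(z)=L_s(wz)L_w(z)$, which holds for $sw>w$, holds for $sw<w$ too. It follows that all $L_w$ are regular on $\Omega$, and that
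$$L_{xw}(z)=L_x(wz)L_w(z)\qquad\text{for all }x,w\in W.$$

Write $\gamma=w^{-1}\alpha$ with $\alpha$ simple, so that $r_\gamma=w^{-1}sw$. For $z\in T_\gamma\cap\Omega$ we have $(wz)^\alpha=1$. Hence $swz=wz$ and $L_s(wz)=1$. Therefore
$$L_{vr_\gamma}(z)=L_{vw^{-1}}(swz)\,L_s(wz)\,L_w(z)=L_{vw^{-1}}(wz)\,L_w(z)=L_v(z).$$

**Step 2.** *If $Y$ is smooth at $e_v$ and $\gamma\in S(u,v)$, then $Y$ is smooth at $e_{vr_\gamma}$, and $\pi_v=\pi_{vr_\gamma}$ on $T_\gamma\cap\Omega$.*

We recall the standard local picture of $X$ (see [Ca]). The variety $Y$ is the union of the cells $\hat B^-e_x$ with $x\ge u$. The point $e_x$ has a $\hat T$-equivariant affine chart in $X$, with one coordinate axis of weight $\beta$ for each root $\beta$ such that $x\beta<0$. The closure $C_{x,\beta}\cong\mathbb P^1$ of this axis joins $e_x$ to $e_{xr_\beta}$. Apart from its Bruhat-larger endpoint, it lies in the $\hat B^-$-orbit of its smaller endpoint. So for $x\ge u$, we have $C_{x,\beta}\subseteq Y$ if and only if $xr_\beta\ge u$. This condition is automatic when $\beta<0$, since then $xr_\beta>x$.

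Suppose $Y$ is smooth at $e_x$. The fixed locus of a torus acting on a smooth variety is smooth, and its tangent space is the fixed part of the tangent space [I]. The fixed locus of $T_\beta$ in the chart is the $\beta$-axis. Hence $\beta$ is a weight of the tangent space of $Y$ at $e_x$ if and only if $C_{x,\beta}\subseteq Y$. Thus the normal space of $Y$ at $e_x$ has exactly the weights $N(x)$.

Now let $C=C_{v,\gamma}\subseteq Y$. The singular locus of $Y$ is closed and $\hat B^-$-stable, and $e_v$ lies in the closure of the $\hat B^-$-orbit of each point of $C$. So $Y$ is smooth along $C$. The torus $T_\gamma$ fixes the connected curve $C$ pointwise, so its weights on the fibres of the normal bundle of $Y$ are constant along $C$. Therefore $N(v)$ and $N(vr_\gamma)$ restrict to the same multiset of characters of $T_\gamma$. This proves Step 2.

**Step 3.** *If $Y$ is smooth at $e_v$, then $p_v=\pi_v$.*

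We use induction on $\ell(v)$. For each $\gamma\in I(v)$ we have $p_v=\pi_v$ on $T_\gamma\cap\Omega$:

* If $\gamma\in S(u,v)$, then $p_v=p_{vr_\gamma}=\pi_{vr_\gamma}=\pi_v$ there, by Steps 1 and 2 and induction.
* If $\gamma\in N(v)$, then $vr_\gamma\not\ge u$, so $p_v=p_{vr_\gamma}=0$ there. Also $\pi_v=0$ there, because it has the factor $y_\gamma$.

Put $Q=\prod_{\gamma\in I(v)}(1-z^\gamma)$ and
$$P=Q\cdot\Big(m(u,v)-\prod_{\gamma\in S(u,v)}g_\gamma\Big)=(p_v-\pi_v)\prod_{\gamma\in I(v)}(1-tz^\gamma).$$
By (3), $P$ is a linear combination of products $\prod_{j=1}^n(a_j+b_jz^{\gamma_j})$ with constants $a_j,b_j$. So it is a polynomial in the $z_i$ with $\deg P\le\deg Q$. It vanishes on $T_\gamma$ for every $\gamma\in I(v)$, so $Q$ divides $P$. Hence $P/Q$ is constant.

To find the constant, set all $z_i=0$. Then every $g_{\gamma_j}$ equals $1$. Since the word is reduced, the first stay of any walk has weight $g_{\gamma_j}-1=0$. Only $E=[n]$ contributes to (3), and it has weight $1$. Thus $P/Q=1-1=0$. ∎

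**Remark.** The converse of Theorem 3 is not needed here. As in [AMSS], it follows from Kumar's smoothness criterion [Ku]. Indeed, by (4), formula (1) forces $\sum_{A\in R}\prod_{j\in A}\gamma_j=\prod_{\gamma\in N(v)}\gamma$. By Billey's formula [Bi], the left side is the restriction to $e_v$ of the equivariant class of $Y$. Kumar's criterion says that $Y$ is smooth at $e_v$ exactly when this restriction equals the right side.

## 6. Proof of (BN) in types $A$ and $B_2$

It remains to prove the "if" part of Theorem 2. By Theorem 1, (BN) is equivalent to the statement that every good word contains only one reduced subword for $u$. Both goodness and uniqueness can be tested on each irreducible component separately. So we may assume that $\Phi$ is irreducible.

**Type $B_2$.** Up to exchanging the simple reflections $a$ and $b$, the cases with more than one reduced subword are as follows.

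| word | $u$ | $K$ | $s_K$ |
|---|---|---|---|
| $aba$ | $a$ | $\{2\}$ | $b$ |
| $abab$ | $a$ | $\{2\}$ | $b$ |
| $abab$ | $b$ | $\{3\}$ | $a$ |
| $abab$ | $ab$ | $\{2,3\}$ | $ba$ |

In each case $s_K\ne u$, so the word is not good.

**Type $A$.** A good word gives $|N(v)|=|K|\ge\ell(u)=\operatorname{codim}Y$. We show that no $\gamma\in N(v)$ is a weight of the Zariski tangent space of $Y$ at $e_v$. That space then has dimension at most $\dim Y$, so $Y$ is smooth at $e_v$, and Theorem 3 applies. The argument is the easy half of the tangent space theorem of Lakshmibai and Seshadri [LS].

Compare $k$-element sets by their sorted entries. The tableau criterion [BB, §2.6] says that $w\le w'$ if and only if $w[k]\le w'[k]$ for all $k$. Since $\hat B^-$ is lower triangular, the Plücker coordinate $\Delta_H$ of a $k$-element set $H$ vanishes on $Y$ unless $H\ge u^{-1}[k]$.

Let $\gamma=\varepsilon_i-\varepsilon_j\in N(v)$. Then $r_\gamma v^{-1}\not\ge u^{-1}$, so for some $k$ the set $H=r_\gamma v^{-1}[k]$ is not $\ge u^{-1}[k]$. In particular $H$ differs from $H_0=v^{-1}[k]$. As $v(i)>v(j)$, the set $H$ arises from $H_0$ by replacing $j$ with $i$.

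The function $\Delta_H/\Delta_{H_0}$ is regular at $e_v$ and vanishes on $Y$. On the $\gamma$-axis $a\mapsto(1+aE_{ij})e_v$, where $E_{ij}$ is a matrix unit, it equals $\pm a$. So this axis is not tangent to $Y$. This completes the proof of Theorem 2. ∎
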